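\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[A Borg-Levinson theorem with optimal asymptotic data]{A Borg-Levinson theorem with optimal asymptotic data for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30, 35J10; Secondary 35P20, 58J50}
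\keywords{Borg-Levinson theorem, magnetic Schr\"odinger operator, incomplete spectral data, geodesic ray transform, lens data.}

\begin{abstract}
We compare the Dirichlet eigenvalues $\lambda_{j,k}$ and the Neumann traces $\psi_{j,k}$ of the eigenfunctions of two magnetic Schr\"odinger operators on a simple manifold, or on a smooth Euclidean domain, of dimension $n\ge2$. Let $d_k=|\lambda_{1,k}-\lambda_{2,k}|+\|\psi_{1,k}-\psi_{2,k}\|_{L^2}$. If $d_k=o(k^{1/n})$ along a set of indices of upper density one, then the magnetic potentials are gauge equivalent. If $d_k=o(1)$ along such a set, then the electric potentials coincide as well. Both rates and the density are optimal. Earlier results for asymptotic data required square summability conditions over all indices. We also prove a Lipschitz stability estimate without a priori bounds, and we show that, on any compact manifold with boundary, the first condition determines the lens data of an unknown metric almost everywhere.
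\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the problem}

Throughout, $(M,g)$ is a smooth, compact and connected Riemannian manifold of dimension $n\ge2$, with interior $M^\circ$, nonempty boundary $\p M$ and outward unit normal $\nu$. We fix an exponent $p$ by
\[
p=2\ \text{ if } n\le3,\qquad p\in(2,4]\ \text{ if } n=4,\qquad p=n/2\ \text{ if } n\ge5 .
\]
Let $\mathscr B$ be the set of pairs $B=(A,q)$, where $A\in W^{1,\infty}(M,T^*M)$ is a real $1$-form and $q\in L^p(M)$ is a real function. To $B\in\mathscr B$ we attach the operator
\[
H_B=-\Delta_A+q,\qquad -\Delta_A=-\Delta-2iA^\sharp-i\operatorname{div}A^\sharp+|A|^2,
\]
where $A^\sharp$ is the vector field dual to $A$. It is self-adjoint on $\mathscr D=H^2(M)\cap H^1_0(M)$ and has compact resolvent. Its boundary spectral data are its eigenvalues $\lambda_1\le\lambda_2\le\dots$, together with the traces
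\[
\psi_k=(\p_\nu+iA(\nu))\phi_k|_{\p M}=\p_\nu\phi_k|_{\p M}
\]
of an associated orthonormal basis of eigenfunctions $(\phi_k)$.

We ask how large the errors in $(\lambda_k,\psi_k)$ may be as $k\to\infty$, and how many of these pairs may be lost, before the data cease to determine $B$.

\subsection{Obstruction to uniqueness}

We write $A_1\sim A_2$, and say that the two forms are gauge equivalent, if $A_1-A_2=dV$ for a real $V\in W^{2,\infty}(M)$ with $e^{iV}=1$ on $\p M$. In that case
\begin{equation}\label{gauge}
e^{-iV}H_{(A_2,q)}e^{iV}=H_{(A_1,q)},
\end{equation}
and $\phi\mapsto e^{-iV}\phi$ preserves eigenvalues and Neumann traces. Only the gauge class of $A$ can therefore be recovered. If $\p M$ is connected, $A_1\sim A_2$ means that the solenoidal parts $A_1^s$ and $A_2^s$, in the sense of \cite{Sh}, are equal.

\subsection{Known results}

Uniqueness of $q$ from the complete data in a Euclidean domain is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Belishev and Kurylev \cite{BK} recovered the metric. Finitely many pairs may be omitted, as shown by Isozaki \cite{Is} and, on manifolds, by Katchalov and Kurylev \cite{KK}. For Robin conditions, Dubrovskii and Smirnova \cite{DS} omitted a suitably chosen infinite subsequence, under a growth assumption on the traces. On closed manifolds, Feizmohammadi and Krupchyk \cite{FK} proved uniqueness results from sparse sets of eigenfunctions observed in an open set. In these uniqueness theorems the retained data are exact.

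Choulli and Stefanov \cite{CS} allowed errors decaying like a power of $k$. Kavian, Kian and Soccorsi \cite{KKS} introduced the weaker condition
\begin{equation}\label{old1}
\lim_{k\to\infty}|\lambda_{1,k}-\lambda_{2,k}|=0,\qquad \sum_{k\ge1}\norm{\psi_{1,k}-\psi_{2,k}}^2_{L^2(\p M)}<\infty,
\end{equation}
which Kian \cite{Ki} used for magnetic operators in Euclidean domains.

The work closest to ours is that of Bellassoued, Choulli, Dos Santos Ferreira, Kian and Stefanov \cite{BCDKS}. They consider a simple manifold, bounded electric potentials, and $W^{2,\infty}$ magnetic potentials that agree to first order on $\p M$. They prove that $A_1^s=A_2^s$ if, for some $t\in[0,1/2)$,
\begin{equation}\label{old2}
\sup_{k\ge1}k^{-t/n}|\lambda_{1,k}-\lambda_{2,k}|+\sum_{k\ge1}k^{-2t/n}\norm{\psi_{1,k}-\psi_{2,k}}^2_{L^2(\p M)}<\infty,
\end{equation}
and that $q_1=q_2$ under \eqref{old1}. When the series in \eqref{old1} converges and $q_1-q_2$ is a priori bounded in $H^1_0(M)$, they also estimate $\norm{q_1-q_2}_{L^2}$ by $(\limsup|\lambda_{1,k}-\lambda_{2,k}|)^{1/2}$.

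Later work on asymptotic data has enlarged the class of coefficients while keeping the square summability in \eqref{old1}. See \cite{BKMS,KS} for $q\in L^{\max(2,3n/5)}$ in Euclidean domains, and \cite{MM} for the Robin problem. H\"older stability for $A$ and $q$ in terms of the complete data was obtained by Liu, Quan, Saksala and Yan \cite{LQSY} and, for $q\in L^{n/2}$ and $n\ge5$, by Choulli and Takase \cite{CT}. The latter paper lists partial or asymptotic data as an open problem in that class, and asks whether the regularity $W^{2,\infty}$ of $A$ on manifolds can be lowered.

\subsection{Preliminaries}

The manifold $M$ is \emph{simple} if $\p M$ is strictly convex and $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism for each $x\in M$. By a \emph{Euclidean domain} we mean the closure of a smooth, bounded and connected open subset of $\R^n$, with the flat metric. No convexity is assumed in that case.

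Let $\varphi_s$ be the geodesic flow on the unit cosphere bundle $S^*M$, and let $X$ be its generator. Put
\[
\Sigma=\{z=(x',\xi')\in T^*\p M:\ |\xi'|<1\},\qquad \mu(z)=(1-|\xi'|^2)^{1/2}.
\]
Each $z\in\Sigma$ is the tangential part of one inward unit covector $z^+$ and of one outward unit covector $z^-$. Let $\ell(z)\in(0,\infty]$ be the first positive time at which the geodesic issued from $z^+$ meets $\p M$. Let $\OO$ be the set of $z$ for which $\ell(z)$ is finite and this intersection is transversal. For $z\in\OO$ we define $\beta(z)\in\Sigma$ by $\varphi_{\ell(z)}(z^+)=\beta(z)^-$. The pair $(\ell,\beta)$ forms the \emph{lens data} of $g$. With $\sigma_A(x,\xi)=\seq{A(x),\xi}_g$, the ray transforms are
\[
\I_0q(z)=\int_0^{\ell(z)}q(\varphi_s(z^+))\,ds,\qquad \I_1A(z)=\int_0^{\ell(z)}\sigma_A(\varphi_s(z^+))\,ds,\qquad z\in\OO .
\]
From now on $(\cdot,\cdot)$ and $\seq{\cdot,\cdot}$ are the scalar products of $L^2(M)$ and $L^2(\p M)$, linear in the first argument. A norm without subscript is an $L^2$ norm.

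\subsection{Main results}\label{ss:main}

Let $B_j=(A_j,q_j)\in\mathscr B$, $j=1,2$. The following notation is used throughout.
\begin{itemize}
\item $(\phi_{1,k})_{k\ge1}$ is an orthonormal basis of eigenfunctions of $H_{B_1}$, with eigenvalues $\lambda_{1,k}$ in nondecreasing order.
\item $K\subset\mathbb N$ has upper density one: $\limsup_{N\to\infty}N^{-1}\#(K\cap[1,N])=1$.
\item $(\phi_{2,k})_{k\in K}$ is any orthonormal family of eigenfunctions of $H_{B_2}$, with eigenvalues $\lambda_{2,k}$.
\end{itemize}
The usual enumeration of the spectrum of $H_{B_2}$ is allowed but not required. We set $\psi_{j,k}=\p_\nu\phi_{j,k}$ and
\[
d_k=|\lambda_{1,k}-\lambda_{2,k}|+\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\p M)},\qquad k\in K.
\]
All limits involving these differences are taken as $k\to\infty$ in $K$.

\begin{theorem}\label{t1}
Let $M$ be a simple manifold or a Euclidean domain. If
\begin{equation}\label{H1}
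d_k=o(k^{1/n}),
\end{equation}
then $A_1\sim A_2$. If
\begin{equation}\label{H2}
d_k=o(1),
\end{equation}
then in addition $q_1=q_2$.
\end{theorem}

Condition \eqref{old2} implies $d_k=O(k^{t/n})$ with $t<1/2$, and \eqref{old1} implies \eqref{H2}, in both cases with $K=\mathbb N$. Theorem \ref{t1} thus contains the Dirichlet uniqueness theorem of \cite{BCDKS}. It needs no summability, it doubles the admissible exponent, and it allows an arbitrary set of density zero to be discarded. Moreover the magnetic potentials are only Lipschitz, nothing is assumed about their boundary values, and the electric potentials may be unbounded. In particular, for smooth boundaries, it settles the uniqueness part of the two questions from \cite{CT} quoted above.

The theorem is optimal in the following sense (Proposition \ref{p:opt}). In neither \eqref{H1} nor \eqref{H2} can $o$ be replaced by $O$. Density one cannot be replaced by any smaller density, even if $d_k$ decays faster than every power of $k$.

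For the stability estimate, we extend functions by zero to a fixed closed manifold containing $M$, and we take Sobolev norms there.

\begin{theorem}\label{t2}
Let $M$ be simple and assume that $\delta=\limsup d_k<\infty$. Then $A_1^s=A_2^s$ and
\[
\norm{q_1-q_2}_{H^{-3/4}}\le C\delta .
\]
If $\norm{\psi_{1,k}-\psi_{2,k}}\to0$, then $\norm{q_1-q_2}_{H^{-1/2}}\le C\delta$. The constant $C$ depends only on the geometry, and not on $B_1$, $B_2$ or $K$.
\end{theorem}

If $\norm{q_1-q_2}_{H^1_0(M)}\le R$, interpolation bounds $\norm{q_1-q_2}_{L^2}$ by $CR^{3/7}\delta^{4/7}$ in the first case and by $CR^{1/3}\delta^{2/3}$ in the second. The second case covers the setting of \cite{BCDKS}, where the exponent is $1/2$.

Theorem \ref{t1} follows from a statement that needs neither convexity nor the absence of conjugate points.

\begin{theorem}\label{t3}
Let $M$ be arbitrary.
\begin{enumerate}
\item[(a)] If \eqref{H1} holds, then $\I_1(A_1-A_2)\in2\pi\Z$ on $\OO$.
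\item[(b)] Assume that almost every geodesic reaches $\p M$ and that $A_1\sim A_2$. If \eqref{H2} holds, then $\I_0(q_1-q_2)=0$ almost everywhere.
\end{enumerate}
\end{theorem}

The metric need not be known either. Theorem \ref{t4} in Section \ref{s6} shows that \eqref{H1} determines the lens data. On a simple surface, for example, \eqref{H2} then determines the triple $(g,A,q)$ up to isometry and gauge. We know of no earlier recovery of a metric from inexact asymptotic data of this kind. We do not treat Neumann conditions, nonsmooth boundaries, or stability for $A$.

The proofs in \cite{CS,KKS,Ki,BCDKS} follow Isozaki and expand a Dirichlet-to-Neumann map in eigenfunctions. The errors of different indices then add up, which is why summability is needed. We compare $\phi_{1,k}$ with $\phi_{2,k}$ for one $k$ at a time, by a Rellich identity whose multiplier is transported along geodesics. Only afterwards do we average in $k$, and a set of density zero does not affect the average.

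The tools come from the study of quantum ergodicity. Microlocal Rellich identities and Weyl laws for boundary values were developed by G\'erard and Leichtnam \cite{GL}, Hassell and Zelditch \cite{HZ} and Burq \cite{Bu}. We prove the versions needed for rough coefficients. The last step, from the ray transforms to the potentials on a simple manifold, is as in \cite{BCDKS}.

\subsection{Outline}

Section \ref{s2} gathers facts on the ray transforms. Section \ref{s3} deals with averages over the spectrum, and Section \ref{s4} with the Rellich identity. Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s5}. Unknown metrics are considered in Section \ref{s6} and optimality in Section \ref{s7}. Appendix \ref{app} contains the Weyl estimates for $B\in\mathscr B$.

\section{The geodesic ray transform}\label{s2}

\subsection{Geodesics joining boundary points}

Let $dL$ be the Liouville measure on $S^*M$ and $dz$ the symplectic volume on $\Sigma$, both divided by the same constant so that $L(S^*M)=1$. The map $\Phi(s,z)=\varphi_s(z^+)$ is injective on $\{0<s<\ell(z)\}$ and pulls $dL$ back to $ds\,dz$ (Santal\'o's formula). Stokes' theorem gives
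\begin{equation}\label{stokes}
\int_{S^*M}Xa\,dL=\int_\Sigma\big(a(z^-)-a(z^+)\big)\,dz,\qquad a\in C^\infty(S^*M).
\end{equation}

By transversality, $\OO$ is open, $\ell$ and $\beta$ are smooth on $\OO$, and $\beta$ is a diffeomorphism onto its image which preserves $dz$. The set $\OO$ has full measure in $\Sigma$. Indeed $\int\ell\,dz\le1$, so $\ell$ is finite almost everywhere. The geodesics tangent to $\p M$ fill a null set of $S^*M$, since they lie in a smooth image of a manifold of dimension $2n-2$.

The map $\Phi$ is a diffeomorphism from $\{z\in\OO,\ 0\le s\le\ell(z)\}$ onto an open set $\Omega\subset S^*M$, which contains no covector tangent to $\p M$. Almost every geodesic reaches $\p M$ if and only if $L(\Omega)=1$. This is the case for simple manifolds, where $\OO=\Sigma$, and for Euclidean domains.

\subsection{Injectivity}

\begin{lemma}\label{l:inj}
Let $M$ be simple or a Euclidean domain, and let $(A,q)\in\mathscr B$. If $\I_1A\in2\pi\Z$ on $\OO$, then $A\sim0$. If $\I_0q=0$ almost everywhere, then $q=0$.
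\end{lemma}

\begin{proof}
On a simple manifold, $\I_0$ is injective on $L^2(M)$, and an $H^1$ form with $\I_1A=0$ equals $dV$ for some $V\in H^2\cap H^1_0$; see \cite{AR,Sh,SU}. The function $\I_1A$ is continuous on each fibre of $\Sigma$ and tends to $0$ as $\mu\to0$. If its values lie in $2\pi\Z$, it therefore vanishes. Then $A=dV$, and $V\in W^{2,\infty}$ because $A$ is Lipschitz.

In a Euclidean domain, extend $A$ and $q$ by zero. Almost every line is transversal to $\p M$, and so meets $M$ in finitely many segments parametrized by points of $\OO$. The assertion on $q$ follows from the Fourier slice theorem. By the same theorem, for almost every unit vector $\theta$, the compactly supported function
\[
F(y)=\int_\R\theta\cdot A(y+s\theta)\,ds,\qquad y\in\theta^\perp,
\]
belongs to $H^{1/2}(\theta^\perp)$. It takes values in $2\pi\Z$ almost everywhere. Such a function is constant (cf.\ \cite{BBM}): by Plancherel's theorem and dominated convergence,
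\[
\norm{F(\cdot+\eta)-F}_{L^1}\le\norm{F(\cdot+\eta)-F}_{L^2}^2=o(|\eta|),
\]
so $\nabla F=0$. Hence $F=0$, which means that $\widehat A(\xi)$ is parallel to $\xi$. Thus $dA=0$ in $\R^n$, and $A=dV$ with $V$ Lipschitz on $\R^n$.

The function $V$ is constant on each component of $\R^n\setminus M$, and we take it to vanish on the unbounded one. Integration along a line that is transversal to $\p M$ and meets another component shows that $V\in2\pi\Z$ there. So $e^{iV}=1$ on $\p M$.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{l:stab}
Let $M$ be simple. Then $\mu\le C\,\mu\circ\beta$ on $\Sigma$ and, for $q\in L^2(M)$,
\[
\norm{q}_{H^{-1/2}}\le C\norm{\I_0q}_{L^2(\Sigma)},\qquad \norm{q}_{H^{-3/4}}\le C\norm{\mu^{1/2}\I_0q}_{L^2(\Sigma)} .
\]
\end{lemma}

\begin{proof}
Embed $M$ in the interior of a simple manifold $\widetilde M$, with ray transform $\widetilde\I$. Let $\chi\in C_c^\infty(\widetilde M^\circ)$ be real and equal to $1$ near $M$. By \cite{SU}, $\widetilde\I^*\widetilde\I$ is an elliptic pseudodifferential operator of order $-1$ in $\widetilde M^\circ$. Hence, for $s\in\{1/4,1/2\}$ and $q$ supported in $M$,
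\begin{equation}\label{dual}
\norm{q}_{H^{s-1}}\le C\norm{\chi\widetilde\I^*\widetilde\I q}_{H^{s}}\le C\sup_{\norm{f}_{H^{-s}}\le1}\big|(\widetilde\I q,\widetilde\I(\chi f))_{L^2}\big| .
\end{equation}
More precisely, a parametrix gives the first inequality up to a term $C\norm q_{H^{s-2}}$. This term is removed by compactness, because a distribution $q$ supported in $M$ with $\chi\widetilde\I^*\widetilde\I q=0$ is smooth, satisfies $\widetilde\I q=0$, and so vanishes.

The operator $\widetilde\I\chi$ is bounded from $H^{-1/2}$ to $L^2$, since $\chi\widetilde\I^*\widetilde\I\chi$ has order $-1$. With $s=1/2$, this proves the first estimate. It is also bounded from $L^2$ to $H^{1/2}$ by \cite{AS}, hence from $H^{-1/4}$ to $H^{1/4}$.

The geodesics of $\widetilde M$ that meet $M^\circ$ form a relatively compact open set $D$, which the flow identifies with $\Sigma$, preserving the symplectic volume. Let $r$ be the signed distance to $\p M$, positive in $M^\circ$. Along a geodesic $\gamma$ close to $\p D$, strict convexity shows that $r$ has a nondegenerate maximum $\varrho(\gamma)$ near $\p M$. The function $\varrho$ is smooth, and $d\varrho\ne0$, as one sees by moving $\gamma$ in the normal direction. So $D=\{\varrho>0\}$ near $\p D$, and $D$ is a smooth domain.

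The absolute values of the derivative of $r\circ\gamma$ at its two zeros are $\mu$ and $\mu\circ\beta$. Both are therefore comparable to $\operatorname{dist}(\gamma,\p D)^{1/2}$. This proves $\mu\le C\mu\circ\beta$. Hardy's inequality \cite[Chapter 1, Theorem 11.2]{LM} now gives $\norm{\mu^{-1/2}F}_{L^2(D)}\le C\norm F_{H^{1/4}(D)}$. Taking $F=\widetilde\I(\chi f)$ and $s=1/4$ in \eqref{dual}, we obtain the second estimate.
\end{proof}

\section{Asymptotic spectral analysis}\label{s3}

\subsection{Semiclassical notation}

For $0<h\le1$ put $P=-h^2\Delta$, $P_A=-h^2\Delta_A$ and $Z_A=-ihA^\sharp$. Then
\begin{equation}\label{PA}
P_A=P+2hZ_A+h^2V_A,\qquad V_A\in L^\infty(M).
\end{equation}
We use the norms $\norm u_{m,h}=\norm u+h^m\norm u_{H^m(M)}$, $m=1,2$. They satisfy $\norm u_{1,h}^2\le C\norm u\,\norm u_{2,h}$.

Let $B=(A,q)\in\mathscr B$. Split $q$ into a bounded function and a function which is small in $L^p$. Sobolev's inequality gives $\norm{qu}\le\epsilon\norm u_{H^2}+C_\epsilon\norm u$ for every $\epsilon>0$. With elliptic regularity, we deduce that, uniformly in $u\in\mathscr D$ as $h\to0$,
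\begin{equation}\label{ell}
\norm u_{2,h}\le C\big(\norm{h^2H_Bu}+\norm u\big),\qquad \norm{(h^2H_B-P)u}\le o(1)\norm u_{2,h}.
\end{equation}

We refer to \cite{Zw} for the semiclassical calculus. For $a\in C_c^\infty(T^*M^\circ)$, $\Op_h(a)$ is a standard quantization in local charts, with kernel compactly supported in $M^\circ\times M^\circ$. A quantization on $\p M$ is denoted by $\Op'_h$.

\subsection{Coherent states and the local Weyl law}

Choose an interior chart in which the Riemannian volume is the Lebesgue measure, and a compact set $U\subset T^*M^\circ$ lying over it. Fix $\theta\in C_c^\infty(\R^n)$ with $\norm\theta=1$. For $\rho=(x,\xi)\in U$ and small $h$, set
\[
f_\rho(y)=h^{-n/4}\,\theta\big(h^{-1/2}(y-x)\big)\,e^{i\xi\cdot y/h}.
\]
A direct computation and \eqref{ell} give, uniformly on $U$,
\begin{equation}\label{quasi}
\norm{(h^2H_B-|\xi|_g^2)f_\rho}\to0 .
\end{equation}
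For $a$ supported in $U$, the anti-Wick operator $(2\pi h)^{-n}\int a(\rho)(\cdot,f_\rho)f_\rho\,d\rho$ differs from $\Op_h(a)$ by $o(1)$ in norm.

By Plancherel's theorem, $\int_U|(f_\rho,v)|^2d\rho\le(2\pi h)^n\norm v^2$. Applying this to each coordinate, we obtain, for a finite orthonormal family $(\phi_k)$ and vectors $F_k$ in any Hilbert space,
\begin{equation}\label{bessel}
\int_U\Big\|\sum_k(f_\rho,\phi_k)F_k\Big\|^2d\rho\le(2\pi h)^n\sum_k\norm{F_k}^2 .
\end{equation}

\begin{lemma}\label{l:weyl}
Let $(\lambda_k,\phi_k)$ be the eigenpairs of $H_B$, and let $h_k=\max(1,\lambda_k)^{-1/2}$. For $a\in C_c^\infty(T^*M^\circ)$,
\[
\lim_{N\to\infty}\frac1N\sum_{k\le N}(\Op_{h_k}(a)\phi_k,\phi_k)=\int_{S^*M}a\,dL .
\]
\end{lemma}

\begin{proof}
We may assume that $a$ is supported in a set $U$ as above. Fix $\epsilon>0$. Let $\Pi$ be the spectral projection of $h^2H_B$ on $[1,1+\epsilon)$, and let $S_\epsilon=\{1\le|\xi|_g^2<1+\epsilon\}\subset T^*M$. By Lemma \ref{l:A}, $(2\pi h)^n\operatorname{rank}\Pi\to\operatorname{vol}S_\epsilon$. By \eqref{quasi}, $\norm{\Pi f_\rho}$ tends to the indicator function of $S_\epsilon$ for almost every $\rho$. Therefore
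\[
(2\pi h)^n\operatorname{tr}(\Op_h(a)\Pi)=\int a(\rho)\norm{\Pi f_\rho}^2d\rho+o(1)\longrightarrow\int_{S_\epsilon}a\,d\rho .
\]
If $h^2\lambda_k\in[1,1+\epsilon)$, rescaling $\xi$ shows that $\norm{\Op_{h_k}(a)-\Op_h(a)}\le C\epsilon$. The mean of $(\Op_{h_k}(a)\phi_k,\phi_k)$ over these $k$ is thus $\int a\,dL+O(\epsilon)+o(1)$.

Sum over the intervals $[(1+\epsilon)^m,(1+\epsilon)^{m+1})$ that lie below $\lambda_N$. The remaining indices $k\le N$ form a fraction $O(\epsilon)+o(1)$ of the total. Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Averages over $K$}\label{ss:av}

Assume \eqref{H1}. By Lemma \ref{l:A}, $\lambda_{1,k}$ is asymptotic to a positive multiple of $k^{2/n}$. After removing finitely many indices from $K$, we may suppose that $\lambda_{1,k}\ge1$ and $|\lambda_{2,k}|\le2\lambda_{1,k}$ on $K$. With $h_k=\lambda_{1,k}^{-1/2}$, condition \eqref{H1} reads $h_kd_k\to0$.

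From now on $N\to\infty$ along a fixed sequence on which $\#(K\cap[1,N])/N\to1$. For a sequence $(x_k)_{k\in K}$ of numbers or vectors, put
\[
\E_Nx_k=\frac1N\sum_{k\in K,\ k\le N}x_k,\qquad \norm{x_k}_*=\limsup_N\big(\E_N\norm{x_k}^2\big)^{1/2}.
\]
For numbers, $x_k\approx y_k$ means that $\E_N|x_k-y_k|\to0$. The terms in Lemma \ref{l:weyl} are bounded, so that lemma remains true for $H_{B_1}$ with the mean replaced by $\E_N$.

The family $(\phi_{2,k})$ can be completed to an orthonormal basis of eigenfunctions. Hence \eqref{ell} and Lemma \ref{l:A}, with $\Lambda=2\lambda_{1,N}$, give for $j=1,2$
\begin{equation}\label{mean}
\norm{\phi_{j,k}}_{2,h_k}\le C,\qquad \norm{f\phi_{j,k}}_*\le C\norm f_{L^p}\quad\text{for } f\in L^p(M).
\end{equation}

\section{A boundary representation formula}\label{s4}

\subsection{Construction of the multipliers}

We use boundary normal coordinates $(x',r)\in\p M\times[0,r_0)$, with dual variables $(\xi',\zeta)$, so that $|\xi|_g^2=\zeta^2+|\xi'|_r^2$. Write $D_r=-i\p_r$. We call an operator \emph{admissible} if it has the form
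\[
Q=\Op_h(a_0)+\Op'_h(b_0(r))+\Op'_h(b_1(r))\,hD_r,
\]
where $a_0\in C_c^\infty(T^*M^\circ)$, and $b_0,b_1$ are smooth with compact support in $\{0\le r<r_0,\ |\xi'|_r<1\}$. Its \emph{symbol} is the restriction of $a_0+b_0+b_1\zeta$ to $S^*M$. Its formal adjoint $Q^\dagger$ satisfies $(Qu,v)=(u,Q^\dagger v)$ for $u\in H^1$ and $v\in H^1_0$. Moreover $\norm{Qu}+\norm{Q^\dagger u}\le C\norm u_{1,h}$.

Let $\mathcal S$ be the space of $a\in C^\infty(S^*M)$ that vanish near $\{r=0,\ \zeta=0\}$. Given $a\in\mathcal S$, choose a cutoff $\chi(r)$, equal to $1$ near $0$, with support so small that $a$ vanishes near $\{\zeta=0,\ r\in\operatorname{supp}\chi\}$. Let $a_\pm$ be the values of $a$ at $\zeta=\pm(1-|\xi'|_r^2)^{1/2}$, and put
\[
b_0=\chi\,\frac{a_++a_-}2,\qquad b_1=\chi\,\frac{a_+-a_-}{2(1-|\xi'|_r^2)^{1/2}} .
\]
Let $a_0$ be the homogeneous extension of degree $0$ of $(1-\chi)a$, cut off near $|\xi|_g=1$. This defines an admissible operator $Q(a)$ with symbol $a$. For fixed cutoffs it is linear in $a$. At $r=0$ we have $b_1=2a^\flat$, where
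\[
a^\flat(z)=\frac{a(z^+)-a(z^-)}{4\mu(z)},\qquad a^\flat\in C_c^\infty(\Sigma).
\]

Finally, set
\[
\mathcal E(u)=\norm{(P-1)u}+h\norm u_{2,h}.
\]
We write $R\equiv R'$ if $\norm{(R-R')u}\le C\mathcal E(u)$ for all $u\in H^2(M)$, with $C$ independent of $h$.

\begin{lemma}\label{l:calc}
Let $a\in\mathcal S$.
\begin{enumerate}
\item[(i)] Every admissible $Q$ with symbol $a$ satisfies $Q\equiv Q(a)$.
\item[(ii)] For a smooth function $f$ and a smooth $1$-form $A'$,
\[
\tfrac i{2h}[P,Q(a)]\equiv Q(Xa),\qquad fQ(a)\equiv Q(fa),\qquad Q(a)Z_{A'}\equiv Q(\sigma_{A'}a).
\]
\item[(iii)] For a Lipschitz $1$-form $A$, $\norm{[Z_A,Q(a)]u}\le Ch\norm u_{2,h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q$ be admissible with symbol $0$. For small $r$ we have $a_0=0$, hence $b_0\pm(1-|\xi'|_r^2)^{1/2}b_1=0$, hence $b_0=b_1=0$. So $Q=Q\chi_0$ for some $\chi_0\in C_c^\infty(M^\circ)$. Let $\vartheta\in C_c^\infty(T^*M^\circ)$ equal $1$ near the part of $S^*M$ over $\operatorname{supp}\chi_0$. Interior ellipticity of $P-1$ gives
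\[
\norm{\chi_0(1-\Op_h(\vartheta))u}_{1,h}\le C\mathcal E(u),
\]
so $Q\equiv Q\Op_h(\vartheta)$. The principal symbol of the last operator is compactly supported and vanishes on $S^*M$. It thus equals $c\,(|\xi|_g^2-1)$ with $c\in C_c^\infty(T^*M^\circ)$, and $Q\equiv\Op_h(c)(P-1)\equiv0$.

(ii) The term $\Op_h(a_0)$ is covered by the interior calculus. In the collar,
\begin{equation}\label{collar}
P=(hD_r)^2+P'(r)+h\,\omega\,hD_r,
\end{equation}
where $\omega$ is a smooth function and $P'(r)$ is tangential, with principal symbol $|\xi'|_r^2$. By the tangential calculus, the contribution of $b_0$ and $b_1$ to each of the three left-hand sides is
\[
\sum_{m=0}^2\Op'_h(c_m(r))(hD_r)^m+R,\qquad \norm{Ru}\le Ch\norm u_{2,h}.
\]
In the commutator, the terms of third order in $D_r$ cancel. The $c_m$ are supported in $\operatorname{supp}b_0\cup\operatorname{supp}b_1$, and $\sum c_m\zeta^m$ is the expected principal symbol: half the Poisson bracket with $|\xi|_g^2$ in the first case, and the product in the other two.

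By \eqref{collar}, $\Op_h'(c_2)(hD_r)^2\equiv\Op'_h(c_2(1-|\xi'|_r^2))$, and this replacement does not change the symbol on $S^*M$. Each left-hand side is therefore equivalent to an admissible operator with the stated symbol, and (i) applies.

(iii) Write $A^\sharp$ as a finite sum of terms $fY$, with $f$ Lipschitz and $Y$ a smooth vector field. We have $[fhY,Q]=f[hY,Q]+[f,Q]hY$. The first term obeys the bound by the calculus. For the second, $[f,hD_r]=O(h)$ on $L^2$. The same is true of $[f,\Op_h(a_0)]$ and $[f,\Op'_h(b_m)]$ by Schur's test, because their kernels contain the factor $f(x)-f(y)=O(|x-y|)$.
\end{proof}

\subsection{Representation formula}

For a real Lipschitz form $A$ and $u,v\in\mathscr D$, define
\[
\W^A_Q(u,v)=\frac i{2h}\Big[\big(Qu,(P_A-1)v\big)-\big((P_A-1)u,Q^\dagger v\big)\Big].
\]
The value is unchanged if $P_A-1$ is replaced by $P_A$.

\begin{proposition}\label{p:rellich}
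For $a\in\mathcal S$ and $u,v\in\mathscr D$,
\begin{equation}\label{rellich}
\W^A_{Q(a)}(u,v)=(Q(Xa)u,v)+\seq{\Op'_h(a^\flat)\,h\p_\nu u,\,h\p_\nu v}+O\big(\mathcal E(u)\norm v_{1,h}\big).
\end{equation}
If $Q_0=\chi(r)hD_r$, where $\chi\in C_c^\infty([0,r_0))$ equals $1$ near $0$, then
\begin{equation}\label{rellich0}
\W^A_{Q_0}(u,u)=\tfrac12\norm{h\p_\nu u}^2+O(\norm u_{2,h}^2).
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $u$ and $v$ smooth and zero on $\p M$. Let $Q=Q(a)$. Green's formula gives
\[
(Pu,Q^\dagger v)=(QPu,v),\qquad (Qu,Pv)=(PQu,v)-h^2\seq{Qu,\p_\nu v}.
\]
Since $\p_\nu=-\p_r$, we have $Qu=2i\Op'_h(a^\flat)h\p_\nu u$ on $\p M$. Hence
\[
\W^0_Q(u,v)=\big(\tfrac i{2h}[P,Q]u,v\big)+\seq{\Op'_h(a^\flat)h\p_\nu u,h\p_\nu v}.
\]
By \eqref{PA} and an integration by parts, in which $v|_{\p M}=0$ removes the boundary terms,
\[
\W^A_Q(u,v)-\W^0_Q(u,v)=i([Z_A,Q]u,v)+O(h\norm u_{1,h}\norm v_{1,h}).
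\]
Now \eqref{rellich} follows from Lemma \ref{l:calc}. The same computation gives \eqref{rellich0}, since $Q_0u=ih\p_\nu u$ on $\p M$, and $h^{-1}[P,Q_0]$ is a semiclassical differential operator of order two.
\end{proof}

\subsection{Asymptotic behavior of the representation formula}

In this subsection and in Section \ref{s5} we assume \eqref{H1} and drop the index $k$. Thus $h=h_k$, $\lambda_j=\lambda_{j,k}$, $\phi_j=\phi_{j,k}$ and $\psi_j=\psi_{j,k}$. We put $e_j=h\psi_j$. By \eqref{PA} and \eqref{mean},
\begin{equation}\label{Ephi}
(P_{A_1}-1)\phi_1=-h^2q_1\phi_1,\qquad \mathcal E(\phi_1)\le Ch(1+\norm{q_1\phi_1}),\qquad \norm{q_j\phi_j}_*<\infty .
\end{equation}

\begin{lemma}\label{l:av}
Let $a\in\mathcal S$, let $f\in L^p(M)$ be real, and let $c\in C_c^\infty(\Sigma)$. Then
\begin{gather}
\lim_N\E_N(Q(a)\phi_1,f\phi_1)=\int af\,dL,\label{av1}\\
\norm{(Q(a)\phi_1,\phi_j)}_*\le\norm a_{L^2(S^*M)},\qquad j=1,2,\label{av2}\\
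(Q(Xa)\phi_1,\phi_1)+\seq{\Op'_h(a^\flat)e_1,e_1}\approx0,\label{av3}\\
\norm{e_1}_*<\infty,\qquad \norm{\Op'_h(c)e_1}_*=2\norm{\mu^{1/2}c}_{L^2(\Sigma)} .\label{av4}
\end{gather}
If $a$ is supported over $M^\circ$, then also
\begin{equation}\label{av5}
\norm{Q(a)\phi_1}_*=\norm a_{L^2(S^*M)},\qquad \norm{Q(a)\phi_1-\phi_1}_*=\norm{a-1}_{L^2(S^*M)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ephi}, $\norm{\mathcal E(\phi_1)}_*=0$. If $a$ is supported over $M^\circ$, then $Q(a)\equiv\Op_h(\tilde a)$ for any extension $\tilde a\in C_c^\infty(T^*M^\circ)$ of $a$. Expanding the squares and using Lemma \ref{l:weyl}, we get \eqref{av5}.

In the same way, \eqref{av1} holds for $f\in C_c^\infty(M^\circ)$, because $fQ(a)\equiv Q(fa)$. Such functions are dense in $L^p$, and \eqref{mean} extends the formula to all $f$.

For $\chi\in C_c^\infty(M^\circ;[0,1])$,
\[
|(Q(a)\phi_1,\phi_j)|\le\norm{Q(\chi a)\phi_1}+C_a\norm{(1-\chi)\phi_j}+C_{a,\chi}\,\mathcal E(\phi_1).
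\]
The left-hand side of \eqref{av2} is thus at most $\norm a_{L^2}+C\norm{1-\chi}_{L^p}$, with $C$ independent of $\chi$. Letting $\chi\to1$ proves \eqref{av2}.

For $Q=Q(a)$ or $Q=Q_0$ we have $\W^{A_1}_Q(\phi_1,\phi_1)=O(h\norm{q_1\phi_1})\approx0$. Proposition \ref{p:rellich} gives \eqref{av3} and $\norm{e_1}_*<\infty$. Finally, choose $a\in\mathcal S$ with $a(z^+)=4\mu|c|^2$ and $a(z^-)=0$, so that $a^\flat=|c|^2$. Then
\[
\norm{\Op'_h(c)e_1}^2\approx\seq{\Op'_h(a^\flat)e_1,e_1}\approx-(Q(Xa)\phi_1,\phi_1).
\]
By \eqref{av1} and \eqref{stokes}, the mean of the right-hand side tends to $4\int\mu|c|^2dz$.
\end{proof}

\section{Proof of the main results}\label{s5}

Set $A=A_1-A_2$ and $q=q_1-q_2$.

\subsection{The magnetic potential}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
Let $a\in\mathcal S$ and $Q=Q(a)$. In $L^2(M)$ we have
\begin{align*}
h^{-1}(P_{A_2}-1)\phi_1&=-2Z_A\phi_1-hq_1\phi_1+O(h),\\
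h^{-1}(P_{A_2}-1)\phi_2&=h(\lambda_2-\lambda_1-q_2)\phi_2 .
\end{align*}
Since $hd_k\to0$, it follows from \eqref{Ephi} that $\W^{A_2}_Q(\phi_1,\phi_2)\approx i(Z_A\phi_1,Q^\dagger\phi_2)$. Also $\norm{e_1-e_2}\le hd_k\to0$, so \eqref{av3} and \eqref{av4} give
\[
\seq{\Op'_h(a^\flat)e_1,e_2}\approx-(Q(Xa)\phi_1,\phi_1).
\]
Formula \eqref{rellich} therefore becomes
\begin{equation}\label{mag}
(Q(Xa)\phi_1,\phi_1)\approx(Q(Xa)\phi_1,\phi_2)-i(Z_A\phi_1,Q^\dagger\phi_2).
\end{equation}

Let $A'$ be a smooth real $1$-form. By Lemma \ref{l:calc}, the right-hand side of \eqref{mag} differs from $(Q(Xa-i\sigma_{A'}a)\phi_1,\phi_2)$ by at most $C_a\norm{A-A'}_{L^\infty}+C_{a,A'}\mathcal E(\phi_1)$. We take means, use \eqref{av1} and \eqref{av2}, and then let $A'\to A$ uniformly. This yields
\begin{equation}\label{mag2}
\Big|\int Xa\,dL\Big|\le\norm{Xa-i\sigma_Aa}_{L^2(S^*M)}\qquad\text{for all } a\in\mathcal S .
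\end{equation}

Let $b\in C_c^\infty(\OO)$, and let $A'$ again be smooth and real. Define $a\in\mathcal S$ to be zero outside $\Omega$ and
\[
a(\Phi(s,z))=b(z)\exp\Big(i\int_0^s\sigma_{A'}(\Phi(s',z))\,ds'\Big).
\]
Then $Xa=i\sigma_{A'}a$, and \eqref{mag2} gives
\[
\Big|\int_\OO b\,\big(e^{i\I_1A'}-1\big)\,dz\Big|\le\norm b_{L^\infty}\norm{A-A'}_{L^\infty}.
\]
Let $A'\to A$ uniformly. Since $b$ is arbitrary and $\I_1A$ is continuous, we conclude that $e^{i\I_1A}=1$ on $\OO$.
\end{proof}

\subsection{The electric potential}

We first show that the eigenfunctions themselves are close on average.

\begin{lemma}\label{l:close}
Assume \eqref{H1}, $A_1=A_2$ and $L(\Omega)=1$. Then $w=\phi_1-\phi_2$ satisfies
\[
\lim_N\E_N\big(\norm w_{1,h}^2+\norm{q_2w}^2\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $c\in C_c^\infty(\Omega)$ be supported over $M^\circ$. The function defined by $a(\Phi(s,z))=\int_0^sc(\Phi(s',z))\,ds'$, and by zero outside $\Omega$, belongs to $\mathcal S$ and satisfies $Xa=c$. As $A=0$, \eqref{mag} says that $(Q(c)\phi_1,w)\approx0$. Now
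\[
\norm w^2=2\operatorname{Re}(\phi_1,w)\le2|(Q(c)\phi_1,w)|+4\norm{Q(c)\phi_1-\phi_1}.
\]
By \eqref{av5}, $\norm w_*^2\le4\norm{c-1}_{L^2(S^*M)}$. The right-hand side can be made arbitrarily small because $L(\Omega)=1$. Hence $\norm w_*=0$.

The claim for $\norm w_{1,h}$ follows from $\norm w_{1,h}^2\le C\norm w\,\norm w_{2,h}$ and \eqref{mean}. For $R>0$, \eqref{mean} also gives
\[
\norm{q_2w}_*\le R\norm w_*+C\norm{q_2\mathbf 1_{\{|q_2|>R\}}}_{L^p},
\]
and we let $R\to\infty$.
\end{proof}

Put $\delta_\lambda=\limsup|\lambda_{1,k}-\lambda_{2,k}|$ and $\delta_\psi=\limsup\norm{\psi_{1,k}-\psi_{2,k}}$.

\begin{proposition}\label{p:el}
Assume that $A_1\sim A_2$, $L(\Omega)=1$ and $\delta_\lambda+\delta_\psi<\infty$. Then, for all $b\in C_c^\infty(\OO)$,
\begin{equation}\label{el}
\Big|\int_\OO b\,\I_0q\,dz\Big|\le\delta_\lambda\norm{\ell^{1/2}b}+\delta_\psi\Big(\norm{\mu^{-1/2}b}+\norm{(\mu\circ\beta)^{-1/2}b}\Big),
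\end{equation}
where the norms are those of $L^2(\Sigma,dz)$.
\end{proposition}

\begin{proof}
Condition \eqref{H1} holds, and by \eqref{gauge} we may assume that $A_1=A_2$. Define $a\in\mathcal S$ by $a(\Phi(s,z))=b(z)$ on $\Omega$ and $a=0$ elsewhere. Then $Xa=0$. Let $Q=Q(a)$.

We apply \eqref{rellich} to $u=\phi_1$ and $v=w/h$, where $w=\phi_1-\phi_2$. The interior term vanishes, and $h\p_\nu v=\psi_1-\psi_2$. We have no uniform bound on $v$. However, by \eqref{Ephi} and Lemma \ref{l:close}, the remainder satisfies
\[
\mathcal E(\phi_1)\norm{v}_{1,h}\le C(1+\norm{q_1\phi_1})\norm w_{1,h}\approx0 .
\]
Therefore
\begin{equation}\label{el1}
\W^{A_1}_Q(\phi_1,v)\approx\seq{\Op'_h(a^\flat)e_1,\psi_1-\psi_2}.
\end{equation}

The sequence $\varepsilon=\lambda_1-\lambda_2$ is bounded, and the two eigenvalue equations give
\[
(P_{A_1}-1)v=h\big((\varepsilon-q)\phi_1-(\varepsilon+q_2)w\big).
\]
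Together with \eqref{Ephi}, this yields the exact identity
\[
\W^{A_1}_Q(\phi_1,v)=\frac i2\Big[(Q\phi_1,(\varepsilon-q)\phi_1)-(Q\phi_1,(\varepsilon+q_2)w)+(q_1\phi_1,Q^\dagger w)\Big].
\]
The last two terms are $\approx0$, by Lemma \ref{l:close} and the Cauchy-Schwarz inequality. Comparing with \eqref{el1}, we find
\[
(Q\phi_1,q\phi_1)\approx\varepsilon\,(Q\phi_1,\phi_1)+2i\seq{\Op'_h(a^\flat)e_1,\psi_1-\psi_2}.
\]
We take means and use \eqref{av1}, \eqref{av2} and \eqref{av4}:
\[
\Big|\int aq\,dL\Big|\le\delta_\lambda\norm a_{L^2(S^*M)}+4\delta_\psi\norm{\mu^{1/2}a^\flat}_{L^2(\Sigma)} .
\]
By Santal\'o's formula, $\int aq\,dL=\int b\,\I_0q\,dz$ and $\norm a_{L^2(S^*M)}=\norm{\ell^{1/2}b}$. Moreover $4\mu a^\flat=b-b\circ\beta^{-1}$, where the second term is extended by zero outside $\beta(\OO)$. Since $\beta$ preserves $dz$, \eqref{el} follows.
\end{proof}

\subsection{End of the proof of the main results}

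\begin{proof}[Proof of Theorems \ref{t3}(b) and \ref{t1}]
Under \eqref{H2}, the right-hand side of \eqref{el} is zero for every $b$. This proves Theorem \ref{t3}(b).

Now let $M$ be simple or a Euclidean domain, so that $L(\Omega)=1$. Under \eqref{H1}, Theorem \ref{t3}(a) and Lemma \ref{l:inj} give $A_1\sim A_2$. Under \eqref{H2}, Theorem \ref{t3}(b) and Lemma \ref{l:inj} then give $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
As $d_k$ is bounded, Theorem \ref{t1} gives $A_1\sim A_2$, that is, $A_1^s=A_2^s$. So Proposition \ref{p:el} applies, with $\OO=\Sigma$. The function $\ell$ is bounded, $\mu\le1$ and $\mu\le C\mu\circ\beta$. The right-hand side of \eqref{el} is thus at most $C\delta\norm{\mu^{-1/2}b}$, where $C$ depends only on $(M,g)$. By duality, $\norm{\mu^{1/2}\I_0q}\le C\delta$. If $\delta_\psi=0$, the same argument gives $\norm{\I_0q}\le C\delta$. Lemma \ref{l:stab} completes the proof.
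\end{proof}

\section{Extension to unknown metrics}\label{s6}

Let $(M_1,g_1)$ and $(M_2,g_2)$ be two compact connected manifolds whose boundaries are identified with one smooth manifold $\p M$. Let $B_j\in\mathscr B$ be given on $M_j$. We keep the notation of Section \ref{ss:main}. Each trace $\psi_{j,k}$ is defined with the normal of $g_j$, and the norm in $d_k$ with any fixed smooth positive measure on $\p M$. Geometric objects attached to $g_j$ carry the index $j$.

\begin{theorem}\label{t4}
If $d_k=o(k^{1/n})$ along $K$, then $g_1$ and $g_2$ induce the same metric on $\p M$, and $(\ell_1,\beta_1)=(\ell_2,\beta_2)$ on the open set of full measure $\OO_1\cap\OO_2$.
\end{theorem}

\begin{corollary}\label{c:rigid}
Let $g_1$ and $g_2$ be simple metrics on $M$. Assume that $n=2$, or that the sectional curvature of $g_1$ is everywhere nonpositive or everywhere nonnegative. If \eqref{H1} holds, there is a diffeomorphism $F$ of $M$, equal to the identity on $\p M$, such that $g_1=F^*g_2$ and $A_1\sim F^*A_2$. If \eqref{H2} holds, then also $q_1=q_2\circ F$.
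\end{corollary}

\begin{proof}
By Theorem \ref{t4}, the two metrics have the same lens data, hence the same boundary distance function. Under the stated assumptions, simple metrics with this property are isometric through a diffeomorphism $F$ fixing $\p M$. This is the theorem of Pestov and Uhlmann \cite{PU} for $n=2$, and of Stefanov, Uhlmann and Vasy \cite{SUV} for $n\ge3$. Pulling back by $F$ does not change the boundary spectral data, so Theorem \ref{t1} applies.
\end{proof}

It is classical that lens data can be read from boundary measurements of high frequency waves; see for instance \cite{SyU}. The point here is that our inexact and incomplete data still provide one pair of waves with close Neumann traces near each geodesic.

\subsection{Reflection of wave packets}

We first work on one manifold. Fix $T>0$. A \emph{wave family} is a sequence of functions $u(t)=e^{-ithH_B/2}u(0)$, indexed by $h\to0$, such that $u(0)$ is a finite combination of eigenfunctions and
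\begin{equation}\label{wave}
\norm{u(0)}\le1,\qquad \norm{(h^2H_B-1)u(0)}\to0,\qquad h\norm{qu}_{L^2((-T,T)\times M)}\to0 .
\end{equation}
By \eqref{ell}, $\norm{u(t)}_{2,h}\le C$ and $\mathcal E(u(t))\to0$, uniformly in $t$. Since $\p_tu=-\frac i{2h}P_Au-\frac{ih}2qu$, we have, for $Q$ admissible or $Q=Q_0$,
\begin{equation}\label{heis}
\frac d{dt}(Qu,u)=\W^A_Q(u,u)+O(h\norm{qu}).
\end{equation}
With \eqref{rellich0}, this shows that $h\p_\nu u$ is bounded in $L^2((-T,T)\times\p M)$. After passing to a subsequence, there is therefore a positive measure $\varpi$ such that
\[
\int\seq{\Op'_h(b(t))h\p_\nu u,h\p_\nu u}\,dt\longrightarrow\int b\,d\varpi,\qquad b\in C_c^\infty((-T,T)\times T^*\p M).
\]
For fixed $t$, let $m_t$ be any semiclassical measure on $T^*M^\circ$ of a further subsequence of $u(t)$. It is carried by $S^*M$ and has mass at most $1$. The next lemma is a form of the reflection law for such measures (cf.\ \cite{GL}).

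\begin{lemma}\label{l:refl}
Let $z\in\Sigma$ and $s>0$, and choose a sign. Assume that $t_0$ and $t_0\pm s$ lie in $(-T,T)$, and that $\varphi_{\pm\tau}(z^\pm)$ lies over $M^\circ$ for $0<\tau\le s$. Then
\[
\varpi(\{(t_0,z)\})=4\mu(z)\,m_{t_0\pm s}\big(\{\varphi_{\pm s}(z^\pm)\}\big).
\]
\end{lemma}

\begin{proof}
Take the sign $+$. Choose a small $\eta\in(0,s)$ and a neighborhood $Y$ of $z$ such that $(\tau,y)\mapsto\varphi_\tau(y^+)$ embeds $[0,s+2\eta)\times Y$ in $S^*M$ and meets the boundary only for $\tau=0$. For $b\in C_c^\infty((t_0-\eta,t_0+\eta)\times Y)$ and $t\le t_0+s$, put
\[
a(t,\varphi_\tau(y^+))=b(t-\tau,y),
\]
and let $a=0$ elsewhere. Then $a(t)\in\mathcal S$, $(\p_t+X)a=0$ and $a(t)^\flat=b(t)/(4\mu)$. Moreover $a(t_0-\eta)=0$, and $a(t_0+s)$ is supported over $M^\circ$.

We define $Q(a(t))$ with cutoffs independent of $t$. By \eqref{heis} and \eqref{rellich},
\[
\frac d{dt}\big(Q(a(t))u,u\big)=\seq{\Op'_h(a(t)^\flat)h\p_\nu u,h\p_\nu u}+O\big(\mathcal E(u)+h\norm{qu}\big).
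\]
Integrating from $t_0-\eta$ to $t_0+s$ and letting $h\to0$, we obtain
\[
\int a(t_0+s)\,dm_{t_0+s}=\int\frac b{4\mu}\,d\varpi .
\]
Now let $b$ converge boundedly to the indicator function of $\{(t_0,z)\}$.

For the sign $-$, take $a(t,\varphi_{-\tau}(y^-))=b(t+\tau,y)$, for which $a^\flat=-b/(4\mu)$, and integrate from $t_0-s$ to $t_0+\eta$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t4}}

Section \ref{ss:av} applies without change to two manifolds. So does the bound $\norm{h_k\psi_{1,k}}_*<\infty$ from \eqref{av4}, which concerns the first operator only.

\begin{lemma}\label{l:pair}
Assume \eqref{H1}. Let $\rho_0\in S^*M_1$ lie over $M_1^\circ$, and let $T>0$. There are wave families $u_j$ for $H_{B_j}$, $j=1,2$, with the same parameters $h$, such that $u_1(0)$ has semiclassical measure $\delta_{\rho_0}$ and
\[
\norm{h\p_\nu u_1-h\p_\nu u_2}_{L^2((-T,T)\times\p M)}\to0 .
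\]
\end{lemma}

\begin{proof}
Define $h$ by $h^2\lambda_{1,N}=2$. Then $h^n\le C/N$, and $h\le\sqrt2\,h_k$ for $k\in K$, $k\le N$. Let $U$ be a small compact neighborhood of $\rho_0$ in $T^*M_1^\circ$. For $\rho\in U$, put
\[
u_j^\rho(t)=\sum_{k\in K,\ k\le N}(f_\rho,\phi_{1,k})\,e^{-ith\lambda_{j,k}/2}\phi_{j,k},\qquad j=1,2 .
\]
By orthonormality, $\norm{u_j^\rho(0)}\le1$. With $L^2$ norms taken over $(-T,T)\times M_j$ and $(-T,T)\times\p M$, set
\[
G_N(\rho)=\sum_{k\notin K,\ k\le N}|(f_\rho,\phi_{1,k})|^2+\sum_{j=1}^2h^2\norm{q_ju_j^\rho}^2+\norm{h\p_\nu u_1^\rho-h\p_\nu u_2^\rho}^2 .
\]
For $|t|\le T$ we have
\[
h\big\|e^{-ith\lambda_{1,k}/2}\psi_{1,k}-e^{-ith\lambda_{2,k}/2}\psi_{2,k}\big\|\le C_T\,h_kd_k\big(1+\norm{h_k\psi_{1,k}}\big).
\]
Applying \eqref{bessel} to each term of $G_N$, we get
\begin{multline*}
\int_UG_N\,d\rho\le C\,\frac{\#\{k\le N:k\notin K\}}N+Ch^2\sum_{j=1}^2\E_N\norm{q_j\phi_{j,k}}^2\\
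+C\,\E_N\Big[(h_kd_k)^2\big(1+\norm{h_k\psi_{1,k}}\big)^2\Big].
\end{multline*}
The right-hand side tends to $0$. Averaging over balls about $\rho_0$ that shrink slowly enough, we find points $\rho_N\to\rho_0$ with $G_N(\rho_N)\to0$. Let $u_j=u_j^{\rho_N}$.

By \eqref{quasi}, $\norm{(h^2H_{B_1}-1)f_{\rho_N}}\to0$. This gives the second condition in \eqref{wave} for $u_1$. It holds for $u_2$ as well, because $h^2d_k\le Ch^2N^{1/n}\to0$ uniformly for $k\in K$, $k\le N$.

Finally, $h^2\lambda_{1,k}\ge2$ for $k>N$, so the component of $f_{\rho_N}$ along these eigenfunctions tends to $0$. Hence $\norm{u_1(0)-f_{\rho_N}}\to0$, and the semiclassical measure of $u_1(0)$ is $\delta_{\rho_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $z\in\Sigma_1$, $0<s_0<\ell_1(z)$ and $T>s_0$. Put $t_0=-s_0$ and $\rho_0=\varphi^1_{s_0}(z^+)$. Take the wave families of Lemma \ref{l:pair}, and pass to a subsequence on which both boundary measures $\varpi_1$ and $\varpi_2$ exist. If $J=d\sigma_2/d\sigma_1$ is the ratio of the two area densities on $\p M$, then $\varpi_2=J\varpi_1$. Lemma \ref{l:refl}, applied on $M_1$, gives
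\begin{equation}\label{atom}
\varpi_1(\{(t_0,z)\})=4\mu_1(z).
\end{equation}

\emph{The boundary metric.} If $z$ also belongs to $\Sigma_2$, apply Lemma \ref{l:refl} on $M_2$ with $s$ small. Since the interior measures have mass at most $1$, we obtain
\[
J\mu_1\le\mu_2\qquad\text{on }\Sigma_1\cap\Sigma_2 .
\]
Fix $x'\in\p M$, and let $E_j$ be the open ellipsoid $\Sigma_j\cap T^*_{x'}\p M$. As $\mu_2$ tends to $0$ at $\p E_2$, the inequality shows that $E_1$ contains no point of $\p E_2$. Hence $E_1\subset E_2$. On the other hand $\operatorname{vol}E_2/\operatorname{vol}E_1=J(x')$, and the inequality at $\xi'=0$ gives $J(x')\le1$. Therefore $E_1=E_2$. The boundary metrics coincide, $J=1$, and $\varpi_1=\varpi_2$.

\emph{The lens data.} Let $z\in\OO_1\cap\OO_2$ and take $T>\ell_1(z)+\ell_2(z)$. By \eqref{atom}, Lemma \ref{l:refl} and the bound on the mass,
\begin{equation}\label{dirac}
m^j_{t_0+s}=\delta_{\varphi^j_s(z^+)},\qquad 0<s<\ell_j(z),\quad j=1,2 .
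\end{equation}
The rest of the argument is symmetric in the two indices, so suppose that $\ell:=\ell_1(z)\le\ell_2(z)$. Put $y=\beta_1(z)$. By \eqref{dirac} and Lemma \ref{l:refl} with the sign $-$, the measure $\varpi_1=\varpi_2$ has an atom of mass $4\mu(y)$ at $(t_0+\ell,y)$. The same lemma on $M_2$ shows that, for small $s>0$, the measure $m^2_{t_0+\ell-s}$ has a unit mass at $\varphi^2_{-s}(y^-)$. Comparison with \eqref{dirac} gives
\[
\varphi^2_{\ell-s}(z^+)=\varphi^2_{-s}(y^-).
\]
Letting $s\to0$, we conclude that $\ell_2(z)=\ell$ and $\beta_2(z)=y$.
\end{proof}

\section{Optimality of the assumptions}\label{s7}

We return to a single metric.

\begin{proposition}\label{p:opt}
\begin{enumerate}
\item[(a)] If $q_1$ and $q_2$ are bounded and both spectra are enumerated in nondecreasing order, then $d_k=O(k^{1/n})$ on $\mathbb N$, whatever $A_1$ and $A_2$ are.
\item[(b)] There are pairs with $q_1\ne q_2$ and $d_k=1$ for all $k$.
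\item[(c)] Let $M$ be the unit ball of $\R^n$, let $A_1=A_2=0$ and $q_1=0$, and let $\alpha<1$. There are a smooth $q_2\ne0$, a set $K$ of lower density at least $\alpha$, and an orthonormal family $(\phi_{2,k})_{k\in K}$ of eigenfunctions of $H_{B_2}$ such that $d_k\le C\exp(-ck^{1/n})$ on $K$, with $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The norms $\norm{du+iuA_j}$ and $\norm{du}$ differ by at most $\norm{A_j}_{L^\infty}\norm u$. By the min-max principle, $\lambda_{j,k}$ differs from the $k$-th Dirichlet eigenvalue of $-\Delta$ by $O(k^{1/n})$. Formula \eqref{rellich0} gives $\norm{\psi_{j,k}}=O(k^{1/n})$.

(b) Take $A_2=A_1$, $q_2=q_1+1$ and $\phi_{2,k}=\phi_{1,k}$.

(c) Let $0<\epsilon<1/3$, and let $q_2\ne0$ be smooth, radial and supported in $\{|x|\le\epsilon\}$. Fix an orthonormal basis of spherical harmonics. For each element $Y$ of this basis, both operators preserve the sector of functions $R(|x|)Y(x/|x|)$. Choose each $\phi_{1,k}$ in one sector, and let $\kappa_k$ be the corresponding eigenvalue of $-\Delta_{S^{n-1}}$. Put
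\[
K=\{k:\ \kappa_k\ge9\epsilon^2\lambda_{1,k}\}.
\]
At most $C(1+\epsilon\sqrt\Lambda)^{n-1}$ sectors have $\kappa<9\epsilon^2\Lambda$, and each contains at most $C\sqrt\Lambda$ eigenvalues below $\Lambda$. So $K$ has lower density at least $1-C\epsilon^{n-1}$, which exceeds $\alpha$ for small $\epsilon$.

Let $k\in K$, $\lambda=\lambda_{1,k}$ and $\vartheta(x)=\sqrt\lambda\,\max(2\epsilon-|x|,0)$. Testing the equation against $e^{2\vartheta}\phi_{1,k}$ gives the Agmon inequality
\[
\int_M\big(\kappa_k|x|^{-2}-\lambda-|\nabla\vartheta|^2\big)e^{2\vartheta}|\phi_{1,k}|^2dx\le0 .
\]
The bracket is at least $\lambda/4$ for $|x|<2\epsilon$, and at least $-\lambda$ elsewhere. Hence
\[
\norm{(H_{B_2}-\lambda)\phi_{1,k}}=\norm{q_2\phi_{1,k}}\le2\norm{q_2}_{L^\infty}e^{-\epsilon\sqrt\lambda}.
\]

The eigenvalues of $H_{B_1}$ in the sector of $\phi_{1,k}$ are the squares of the positive zeros of a Bessel function of order at least $1$. By Sturm's theorem these zeros are at least $\pi$ apart. For large $k$, the operator $H_{B_2}$ thus has exactly one eigenvalue $\lambda_{2,k}$ in this sector within distance $\norm{q_2}_{L^\infty}$ of $\lambda$, and the others are at distance at least $1$ from $\lambda$. We remove the finitely many remaining indices from $K$.

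By the spectral theorem, $|\lambda_{2,k}-\lambda|+\norm{\phi_{2,k}-\phi_{1,k}}\le Ce^{-\epsilon\sqrt\lambda}$ for a suitable choice of the normalized eigenfunction $\phi_{2,k}$. These eigenfunctions are orthonormal, since any two of them lie in different sectors or have different eigenvalues. Elliptic regularity gives $\norm{\phi_{2,k}-\phi_{1,k}}_{H^2}\le C\lambda e^{-\epsilon\sqrt\lambda}$, and the trace theorem completes the proof.
\end{proof}

In (c) the eigenfunctions are paired sector by sector, as Theorem \ref{t1} permits. We do not claim that this pairing respects the increasing order of the second spectrum.

\appendix

\section{Weyl's formula}\label{app}

\begin{lemma}\label{l:A}
Let $B\in\mathscr B$, let $(\lambda_k,\phi_k)$ be the eigenpairs of $H_B$, and let $\mathcal N(\Lambda)=\#\{k:\lambda_k\le\Lambda\}$. Then
\[
\lim_{\Lambda\to\infty}\Lambda^{-n/2}\mathcal N(\Lambda)=(2\pi)^{-n}\operatorname{vol}\{(x,\xi)\in T^*M:|\xi|_g\le1\}.
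\]
Moreover there is a constant $C$, depending on $B$, such that
\begin{equation}\label{A1}
\sum_{\lambda_k\le\Lambda}\norm{f\phi_k}^2\le C\Lambda^{n/2}\norm f_{L^p}^2,\qquad f\in L^p(M),\ \Lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For every $\epsilon>0$, the quadratic form of $H_B$ differs from $\norm{du}^2$ by at most $\epsilon\norm{du}^2+C_\epsilon\norm u^2$. The first assertion follows from the min-max principle and Weyl's law for the Dirichlet Laplacian.

\emph{The case $n\le4$.} Here $p>n/2$. Let $h=\Lambda^{-1/2}$, and let $E$ be the span of the $\phi_k$ with $\lambda_k\le\Lambda$. We have $E\subset W^{2,p}(M)$. This is clear if $p=2$. If $n=4$, an eigenfunction $\phi$ lies in every $L^s$ with $s<\infty$, and $d\phi\in L^4$. Thus $\Delta\phi\in L^s$ for $2<s<p$, so $\phi$ is bounded, and then $\Delta\phi\in L^p$.

Since $W^{2,p}$ embeds compactly in $L^\infty$ and in $W^{1,p}$, the $L^p$ estimate for the Dirichlet Laplacian gives
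\[
\norm u_{W^{2,p}}\le C\big(\norm{H_Bu}_{L^p}+\norm u_{L^p}\big),\qquad u\in E.
\]
By \eqref{ell} and Sobolev's inequality, $\norm u_{L^p}\le Ch^{n/p-n/2}\norm u$ on $E$. The operator $h^2H_B$ maps $E$ to itself with norm at most $C$. Therefore
\[
\norm u_{L^\infty}\le Ch^{-n/p}\big(\norm u_{L^p}+h^2\norm u_{W^{2,p}}\big)\le Ch^{-n/2}\norm u,\qquad u\in E.
\]
This means that $\sum_{\lambda_k\le\Lambda}|\phi_k(x)|^2\le C\Lambda^{n/2}$ for all $x$. As $p\ge2$, \eqref{A1} follows.

\emph{The case $n\ge5$.} Here $p=n/2>2$. By Cwikel's theorem \cite{Cw}, the $m$-th singular value of $f(1-\Delta)^{-1}$ on $L^2(\R^n)$ is at most $C\norm f_{L^{n/2}}m^{-2/n}$. Using a partition of unity and extension operators, we get the same bound for multiplication by $f$ from $H^2(M)$ to $L^2(M)$. It then holds for the singular values $s_m$ of $f(H_B+c)^{-1}$, where $c>0$ is fixed and large. By Ky Fan's inequality,
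\[
\sum_{\lambda_k\le\Lambda}\norm{f\phi_k}^2\le(\Lambda+c)^2\sum_{m\le\mathcal N(\Lambda)}s_m^2\le C\Lambda^2\mathcal N(\Lambda)^{1-4/n}\norm f_{L^p}^2 .
\]
Since $\mathcal N(\Lambda)\le C\Lambda^{n/2}$, this is \eqref{A1}.
\end{proof}

\end{document}
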